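\documentclass[12pt]{article}
\usepackage{fullpage,amssymb,amsthm,amsfonts,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Turaev--Viro invariants and gluing operations with arbitrary pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Turaev--Viro invariants of the manifold obtained by attaching two arbitrary $3$-manifolds with toroidal boundary to two cusps of a hyperbolic manifold, the exterior of the Borromean rings. We prove that the growth rates of the three pieces add, up to an error which is exponentially small in the Farey distance of the gluing maps. The estimate holds at every large odd level, and nothing is assumed about the two attached manifolds. If the boundary curves of these manifolds act asymptotically as the scalar $2$ on their Reshetikhin--Turaev vectors, then the growth rates add exactly for every gluing. The proof combines a maximum principle for $q$-difference equations with a local inversion of Habiro's formula for the Borromean rings.
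\end{abstract}

\section{Introduction}\label{Sec:Intro}

Let $M$ be a compact oriented $3$-manifold whose boundary is empty or a union of tori. For odd $r\geq 3$, we write $TV_r(M)$ for its $SO_3$ Turaev--Viro invariant \cite{TV} at $q=e^{2\pi i/r}$. These invariants are submultiplicative under gluing along tori. Lower bounds are much harder to obtain, because the gluing formula is an oscillating sum. In this paper we prove such a lower bound when one piece is hyperbolic and the other two are arbitrary.

\begin{definition}\label{Def:gluing}
The \emph{Farey graph} of a torus has the slopes as its vertices, and two slopes are adjacent when they intersect once. Given tori $T,T'$ with base slopes $s,s'$, the \emph{distance} of a homeomorphism $\varphi:T\to T'$ is the distance from $\varphi(s)$ to $s'$ in this graph.

Let $B$ be the exterior of the Borromean rings, with the meridians as base slopes. For $k=1,2$, let $M_k$ be a compact connected oriented $3$-manifold with toroidal boundary, and let $T_k$ be a component of $\partial M_k$ with a base slope. A \emph{Borromean gluing} of $M_1$ and $M_2$ is an oriented manifold $M_1\cup B\cup M_2$ obtained by attaching $T_1$ and $T_2$ to two of the three components of $\partial B$. Its \emph{distance} is the smaller of the distances of the two gluing maps.
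\end{definition}

The main result is as follows.

\begin{thm}\label{mainthm}
For any $M_1$ and $M_2$ there are constants $C$ and $d_0$ with the following property. If $M$ is a Borromean gluing of $M_1$ and $M_2$ of distance $d\geq d_0$, then for all sufficiently large odd $r$,
\[
e^{-Cd\,2^{-d/4}\,r}\;TV_r(M_1)\,TV_r(B)\,TV_r(M_2)\;\leq\; TV_r(M)\;\leq\; TV_r(M_1)\,TV_r(B)\,TV_r(M_2).
\]
\end{thm}

Our motivation is the volume conjecture of Chen and Yang \cite{CY}, in the form given to it by Detcherry and Kalfagianni \cite{DK}.

\begin{definition}
With $r$ running over the odd integers, set
\[
lTV(M)=\liminf_{r\to\infty}\frac{2\pi}{r}\log TV_r(M),\qquad LTV(M)=\limsup_{r\to\infty}\frac{2\pi}{r}\log TV_r(M).
\]
\end{definition}

Let $\|M\|$ be the simplicial volume, and let $v_3$ and $v_8$ be the volumes of the regular ideal tetrahedron and octahedron. Then $v_3\|M\|$ is the total volume of the hyperbolic pieces of $M$, and $v_3\|B\|=2v_8$.

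\begin{conjecture}[\cite{CY,DK}]\label{Conj}
Every compact oriented $3$-manifold with empty or toroidal boundary satisfies $LTV(M)=v_3\|M\|$.
\end{conjecture}

Simplicial volume adds under gluing along incompressible tori, so the conjecture predicts the same for growth rates. The results in this direction are of two kinds. In the first, one piece is arbitrary and the other has simplicial volume zero. This covers invertible cablings \cite{DK}, the $(p,2)$-cables of Detcherry \cite{Det}, the $(p,q)$-cables of Kumar and Melby \cite{KMcable}, and the Seifert cobordisms of Detcherry, Kalfagianni and Marasinghe \cite{DKM}. In the second, there may be several hyperbolic pieces, but the invariants of every piece must be understood. Examples are the work of Wong \cite{Wong}, of Kumar and Melby \cite{KMadd}, and of Kalfagianni, Marasinghe and Wong \cite{KMW}, whose gluing criterion imposes asymptotic conditions on the colored Jones polynomials of both sides. The recent theorems on long fillings of fundamental shadow links \cite{Shen,MWYY} also rest on explicit formulas for all pieces.

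Kumar and Melby \cite[Section 5]{KMcable} raise the possibility of results of the first kind for cable spaces of positive volume. Theorem \ref{mainthm} is such a result, and it allows two arbitrary pieces at once. It has the following consequences.

\begin{cor}\label{Cor:rates}
In the setting of Theorem \ref{mainthm}, let $\epsilon=2\pi Cd\,2^{-d/4}$. Then
\[
lTV(M_1)+LTV(M_2)+2v_8-\epsilon\;\leq\; LTV(M)\;\leq\; LTV(M_1)+LTV(M_2)+2v_8 .
\]
In particular, suppose that $T_1,T_2$ are incompressible, that $M_1,M_2$ satisfy Conjecture \ref{Conj}, and that $lTV(M_1)=LTV(M_1)$. Then $v_3\|M\|-\epsilon\leq LTV(M)\leq v_3\|M\|$.
\end{cor}

A manifold with $lTV>0$ is called \emph{$q$-hyperbolic} \cite{KalMel}.

\begin{cor}\label{Cor:qhyp}
If $M_1$ and $M_2$ are exteriors of arbitrary links in $S^3$, then every Borromean gluing of sufficiently large distance is $q$-hyperbolic.
\end{cor}

\begin{cor}\label{Cor:many}
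Let $M_1,\dots,M_k$ each have a single boundary torus, and let $\epsilon>0$. They can be glued to $k-1$ copies of $B$ to form a manifold $M$ with one boundary torus such that $TV_r(M)\geq e^{-\epsilon r}\,TV_r(B)^{k-1}\prod_j TV_r(M_j)$ for all large odd $r$.
\end{cor}

An error term is to be expected in this generality. For instance, if $M_1$ and $M_2$ are solid tori, then $M$ is a Dehn filling of $B$ and has smaller volume. The error disappears under a condition which is a quantum analogue of parabolic boundary holonomy. For a slope $\gamma$ on $T\subset\partial M$, let $Z(\gamma)$ be the corresponding curve operator of the Reshetikhin--Turaev TQFT. We call $M$ \emph{centered at $T$} if for every such $\gamma$ there is a sequence $\epsilon_r\to0$ with
\[
\|(Z(\gamma)-2)RT_r(M)\|\leq\epsilon_r\|RT_r(M)\|.
\]
No rate of convergence and no limiting profile is required.

\begin{thm}\label{exactthm}
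If $M_1$ and $M_2$ are centered at $T_1$ and $T_2$, then every Borromean gluing $M$ satisfies
\[
TV_r(M)=e^{o(r)}\,TV_r(M_1)\,TV_r(B)\,TV_r(M_2).
\]
\end{thm}

The lower bounds in \cite{Det,KMcable,DKM} come from inverting the operator of the attached cobordism with polynomial loss. We instead invert the operator of $B$ only near the point of the quantum torus where it is concentrated, and we show that a gluing map of large distance brings a substantial part of any Reshetikhin--Turaev vector close to that point. The second step uses nothing about the pieces except $q$-holonomicity \cite{GL}. On its own, it gives a statement about direct gluings.

\begin{thm}\label{directthm}
For any $M_1$ and $M_2$ there are constants $C$ and $d_0$ with the following property. Let $M$ be obtained by gluing $T_1$ to $T_2$ by a map of distance $d\geq d_0$. Then there is a finite set $\Gamma$ of slopes on the gluing torus such that for all large odd $r$,
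\[
\max_{\gamma\in\Gamma}TV_r(M\setminus\gamma)\geq e^{-C2^{-d/2}r}\,TV_r(M_1)\,TV_r(M_2).
\]
\end{thm}

These results fall short of additivity for general torus decompositions, and we do not prove Conjecture \ref{Conj} for any new hyperbolic manifold. Theorems \ref{mainthm} and \ref{exactthm} use the particular manifold $B$ and its unglued cusp, and Theorem \ref{directthm} uses the drilled curve.

Section \ref{Sec:Prelim} collects the background. In Section \ref{Sec:Bound} we state three supporting results and deduce everything above from them. They are proved in Section \ref{Sec:Support}, and Section \ref{Sec:FD} lists some questions.

\section{Preliminaries}\label{Sec:Prelim}

Throughout, $r=2m+1$ and $A=e^{\pi i/r}$, so that $q=A^2$. We put $\zeta=-A$, a primitive $r$-th root of unity with $\zeta^2=q$. We write
\[
\{n\}=q^n-q^{-n},\qquad [n]=\{n\}/\{1\},\qquad \{n\}!=\{1\}\{2\}\cdots\{n\}.
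\]
The notation $X\lesssim Y$ means that $X\leq r^{N}Y$ for a constant $N$ and all large $r$. The letters $C$ and $c$ denote positive constants which may change from line to line. For an integer vector $n$, we write $|n|$ for the maximum norm.

\subsection{The Reshetikhin--Turaev TQFT of the torus}\label{Subsec:TQFT}

We use the $SO_3$-TQFT $RT_r$ of \cite{RT,BHMV}. The space $RT_r(T^2)$ has an orthonormal basis $e_1,\dots,e_m$, where $e_j$ is the core of a solid torus colored by the $(j-1)$-th Jones--Wenzl idempotent. The family extends to all $j\in\Z$ by $e_{-j}=-e_j$ and $e_{j+r}=-e_j$. Hence $(-1)^{j-1}e_j$ is odd and $r$-periodic in $j$. Taking coordinates with respect to these vectors, we identify $RT_r(T^2)$ with the space of odd functions in $E_r=\ell^2(\Z/r)$. This multiplies norms by $\sqrt2$, which will play no role.

For $n=(a,b)\in\Z^2$, define a unitary operator on $E_r$ by
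\[
(W_nf)(j)=\zeta^{ab}q^{aj}f(j+b).
\]
It depends only on $n$ modulo $r$, and $W_{(a,b)}W_{(a',b')}=\zeta^{a'b-ab'}W_{(a+a',b+b')}$. The $W_n$ with $n\in(\Z/r)^2$ form an orthogonal basis of $\mathrm{End}(E_r)$ for the Hilbert--Schmidt product. This gives the standard identity
\begin{equation}\label{Parseval}
\sum_{n\in(\Z/r)^2}|\langle W_nv,w\rangle|^2=r\,\|v\|^2\|w\|^2.
\end{equation}
We will mostly use the operators $V_n=W_{2n}$. Since $r$ is odd, they also satisfy (\ref{Parseval}).

Up to scalars of modulus one, the usual generators of $SL_2(\Z)$ act on $RT_r(T^2)$ as the restrictions of the unitary operators
\[
(\mathsf{t}f)(j)=\zeta^{j^2}f(j),\qquad (\mathcal{F}f)(j)=r^{-1/2}\sum_{k\in\Z/r}q^{jk}f(k).
\]
A direct computation gives $\mathsf{t}W_{(a,b)}\mathsf{t}^{-1}=W_{(a-b,b)}$ and $\mathcal{F}W_{(a,b)}\mathcal{F}^{-1}=W_{(-b,a)}$. Therefore each $g\in SL_2(\Z)$ acts, up to a phase, by a unitary operator $U_g$ of $E_r$ which preserves odd functions and satisfies
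\begin{equation}\label{covariance}
U_gW_nU_g^{-1}=W_{gn}.
\end{equation}
Here $\Z^2=H_1(T^2)$, with $(1,0)$ the meridian and $(0,1)$ the suitably oriented longitude. The curve operator of a slope $\gamma$ with primitive class $n$ is
\begin{equation}\label{curveop}
Z(\gamma)=-(W_n+W_{-n}).
\end{equation}
This is immediate for the meridian, and the general case follows from (\ref{covariance}); compare \cite{FG}.

On each boundary torus we choose coordinates in which the base slope is $(1,0)$. After composing with the reflection $(a,b)\mapsto(a,-b)$, a gluing map becomes an element $g\in SL_2(\Z)$. Its distance $d(g)$ is the Farey distance between the slopes of $(1,0)$ and $g(1,0)$. The TQFT performs the gluing, up to a phase, by applying $U_g$ and contracting with the bilinear form $\frac12\sum_jf(j)f'(j)$.

If $T$ is a component of $\partial M$, a \emph{slice} of $RT_r(M)$ at $T$ is the odd function in $E_r$ obtained by fixing a color $e_j$ on each of the other boundary components.

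For a $0$-framed link $L\subset S^3$ with $h$ components, let $J_L$ be its colored Jones function. It is normalized to equal $[j]$ for the unknot, and it is extended to $\Z^h$ as an odd function of each variable. Garoufalidis and L\^e proved that $J_L$ is $q$-holonomic, which means the following.

\begin{thm}[\cite{GL}]\label{GLthm}
Regard $A$ as an indeterminate. There is a constant $C$ such that, for each $N\geq1$, the functions $j\mapsto A^{4a\cdot j}J_L(j+b)$ with $a,b\in\Z^h$ and $|a|,|b|\leq N$ span a space of dimension at most $CN^h$ over $\mathbb{Q}(A)$.
\end{thm}

\subsection{The Borromean formula}

For $l\geq0$, define an odd function $\sigma_l\in E_r$ with purely imaginary values by
\[
\sigma_l(j)=\{j-l\}\{j-l+1\}\cdots\{j+l\}.
\]

\begin{thm}[\cite{Habiro}, Section 14]\label{Habirothm}
The colored Jones function of the Borromean rings is
\[
J(a,j,k)=\sum_{l=0}^{m-1}c_l\,\sigma_l(a)\sigma_l(j)\sigma_l(k),\qquad c_l=\frac{(-1)^l}{\{1\}}\left(\frac{\{l\}!}{\{2l+1\}!}\right)^2.
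\]
\end{thm}

Habiro's formula specializes to this for $1\leq a,j,k\leq m$, and both sides are odd and $r$-periodic in each variable. The coordinates of $RT_r(B)$ are the numbers $J(a,j,k)$, times a common factor of modulus $2\sin(2\pi/r)/\sqrt r$. Since each $\{n\}$ is purely imaginary, the argument of $c_l$ does not depend on $l$.

\subsection{Properties of the Turaev--Viro invariants}

\begin{thm}\label{TVprops}
For compact oriented $3$-manifolds with empty or toroidal boundary, the following hold.
\begin{enumerate}[1)]
\item {\rm\cite{Roberts,BP}} $TV_r(M)=\|RT_r(M)\|^2$.
\item {\rm\cite{DK}} If $M$ is obtained by gluing $M'$ to $M''$ along a torus, then $TV_r(M)\leq TV_r(M')TV_r(M'')$. In particular, $TV_r$ does not increase under Dehn filling.
\item {\rm\cite{DKY}} $lTV(B)=LTV(B)=2v_8$.
\end{enumerate}
\end{thm}

The number of slices is polynomial in $r$. By Part 1), some slice $v$ therefore satisfies $TV_r(M)\lesssim\|v\|^2$.

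\subsection{Analytic tools}

Let $\Lambda(x)=-\int_0^x\log|2\sin t|\,dt$ be the Lobachevsky function. It is odd and $\pi$-periodic, it satisfies $\Lambda(2x)=2\Lambda(x)+2\Lambda(x+\pi/2)$, and its maximum is $\Lambda(\pi/6)<0.51$. Also $v_8=8\Lambda(\pi/4)>3.6$. The restriction of $\Lambda$ to $(0,\pi)$ extends holomorphically to the strip $0<\re z<\pi$. Uniformly for $0\leq n<r$, we have (see \cite[Section 4]{DKY})
\begin{equation}\label{factorial}
\log|\{n\}!|=-\frac{r}{2\pi}\Lambda\Big(\frac{2\pi n}{r}\Big)+O(\log r).
\end{equation}

Faddeev's quantum dilogarithm $\varphi_r$ is holomorphic for $-\pi/r<\re z<\pi+\pi/r$. For $0<\re z<\pi$ it satisfies
\[
1-e^{2iz}=\exp\Big(\frac{r}{4\pi i}\big(\varphi_r(z-\tfrac{\pi}{r})-\varphi_r(z+\tfrac{\pi}{r})\big)\Big),\qquad \varphi_r(z)=\mathrm{Li}_2(e^{2iz})+O(r^{-2}),
\]
where the estimate is locally uniform; see \cite[Section 2]{WY}. Put
\[
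\Phi_r(z)=\exp\Big(\frac{ri}{4\pi}\big(\varphi_r(z)+\pi z-z^2-\tfrac{\pi^2}{6}\big)\Big).
\]
Then $\Phi_r(z+\frac\pi r)=2\sin z\cdot\Phi_r(z-\frac\pi r)$ and $\Phi_r(z)=\exp(-\frac r{2\pi}\Lambda(z)+O(1/r))$. By (\ref{factorial}), a suitable constant multiple $G_r(z)$ of $1/\Phi_r(z+\frac\pi r)$ is a zero-free holomorphic function on the strip with
\begin{equation}\label{interp}
G_r\Big(\frac{2\pi n}{r}\Big)=\frac1{|\{n\}!|}\quad\Big(0<n<\frac r2\Big),\qquad \log|G_r(z)|=\frac r{2\pi}\re\Lambda(z)+O(\log r),
\end{equation}
locally uniformly in $z$.

We will also need the minimum modulus theorem, a consequence of Cartan's lemma.

\begin{thm}[\cite{Levin}, Chapter I, Theorem 11]\label{Cartan}
There is an absolute constant $C$ with the following property. If $f$ is holomorphic for $|z|\leq 2eR$ and $f(0)=1$, then
\[
\log|f(z)|\geq-C\log\max_{|u|\leq2eR}|f(u)|
\]
for all $|z|\leq R$ outside a union of discs whose radii sum to at most $R/8$.
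\end{thm}

\section{Bounding the Invariant Under Gluing}\label{Sec:Bound}

In this section we prove the results of the introduction from three supporting statements, whose proofs are postponed to Section \ref{Sec:Support}. The first one contains all that we use about the arbitrary pieces.

\begin{definition}
A vector $v\in E_r$ has \emph{degree at most $D$} if $\sum_{|n|\leq D}a_nV_nv=0$ for some complex numbers $a_n$, not all zero.
\end{definition}

There is no condition on the sizes of the $a_n$. Complex conjugation preserves the degree, because $\overline{W_{(a,b)}f}=W_{(-a,b)}\bar f$.

\begin{prop}\label{degreeprop}
Let $M$ be a compact connected oriented $3$-manifold with toroidal boundary, and let $T$ be a component of $\partial M$. There is a $D$ such that, for all large odd $r$, every slice of $RT_r(M)$ at $T$ has degree at most $D$.
\end{prop}

The second statement says that two vectors of bounded degree overlap after a complicated gluing, provided that we allow a bounded translation.

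\begin{thm}\label{overlapthm}
For every $D$ there are $C$ and $d_0$ with the following property. For each $g\in SL_2(\Z)$ with $d=d(g)\geq d_0$ there is a $K$ such that, for every odd $r$ and all $v,w\in E_r$ of degree at most $D$,
\[
\max_{|n|\leq K}|\langle V_nv,U_gw\rangle|\geq r^{-1/2}\,e^{-C2^{-d/2}r}\,\|v\|\,\|w\|.
\]
\end{thm}

The third statement is the local inversion of Habiro's formula. Put
\[
\beta_l=\pi-\frac{2\pi l}{r}.
\]

\begin{definition}\label{Def:visible}
An odd vector $v\in E_r$ is \emph{$\mu$-visible} if, for every $l$ with $|\beta_l-\pi/4|\leq\pi/32$, there is an $n\in\Z^2$ with
\[
|n|\leq\mu r\qquad\text{and}\qquad|\langle V_n\sigma_l,v\rangle|\geq e^{-\mu r}\|\sigma_l\|\,\|v\|.
\]
\end{definition}

\begin{thm}\label{inversionthm}
There are absolute constants $C$ and $\mu_0>0$ with the following property. Let $0<\mu\leq\mu_0$, and let $r$ be sufficiently large in terms of $\mu$. If $v$ and $w$ are $\mu$-visible, then
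\[
\max_{a}\Big|\sum_{j,k\in\Z/r}J(a,j,k)v(j)w(k)\Big|\geq\exp\Big(r\Big(\frac{v_8}{2\pi}-C\sqrt\mu\log\frac1\mu\Big)\Big)\|v\|\,\|w\|.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The upper bound is Theorem \ref{TVprops}, Part 2), applied twice.

For the lower bound, choose slices $w_k$ of $RT_r(M_k)$ at $T_k$ with $TV_r(M_k)\lesssim\|w_k\|^2$. By Proposition \ref{degreeprop}, they have degree at most some $D\geq1$ which depends only on the pieces. Each $\sigma_l$ has degree at most $1$. Indeed,
\[
\{j-l\}\{j-l+1\}\,\sigma_l(j+2)=\{j+l+1\}\{j+l+2\}\,\sigma_l(j),
\]
and both coefficients are combinations of $q^{2j}$, $1$ and $q^{-2j}$.

Let $g_1,g_2$ be the gluing maps. Apply Theorem \ref{overlapthm} to $\sigma_l$ and $w_k$, and set $\mu=2C2^{-d/2}$ with the constant $C$ of that theorem. For large $r$, both $U_{g_1}w_1$ and $U_{g_2}w_2$ are $\mu$-visible. We enlarge $d_0$ so that $\mu\leq\mu_0$.

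By the gluing formula, the sums
\[
\sum_{j,k}J(a,j,k)\,(U_{g_1}w_1)(j)\,(U_{g_2}w_2)(k)
\]
are coordinates of $RT_r(M)$, up to a factor whose modulus is comparable to a power of $r$. Theorem \ref{inversionthm} now gives
\begin{equation}\label{mainineq}
\exp\Big(r\Big(\frac{v_8}{\pi}-C\sqrt\mu\log\frac1\mu\Big)\Big)\,TV_r(M_1)\,TV_r(M_2)\lesssim TV_r(M).
\end{equation}
We have $TV_r(B)=e^{rv_8/\pi+o(r)}$ and $\sqrt\mu\log(1/\mu)\leq Cd\,2^{-d/4}$. For large $r$, the subexponential factors are absorbed by increasing $C$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{Cor:rates}, \ref{Cor:qhyp} and \ref{Cor:many}]
For Corollary \ref{Cor:rates}, take logarithms in Theorem \ref{mainthm}. Its last assertion follows from the additivity of simplicial volume along incompressible tori. In the same way,
\[
lTV(M)\geq lTV(M_1)+lTV(M_2)+2v_8-\epsilon.
\]
A link exterior has $S^3$ as a Dehn filling, so it has $lTV\geq0$. This proves Corollary \ref{Cor:qhyp}. For Corollary \ref{Cor:many}, apply Theorem \ref{mainthm} to $M_1$ and $M_2$, then to the resulting manifold and $M_3$, and so on. At each step, choose the distance so large that the loss is at most $e^{-\epsilon r/k}$.
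\end{proof}

\begin{proof}[Proof of Theorem \ref{exactthm}]
We may ignore the levels at which some $TV_r(M_k)$ vanishes, since $TV_r(M)$ then vanishes too. Express $RT_r(M_k)$ in the coordinates of $\partial B$, and let $X=W_{(1,0)}$ and $Y=W_{(0,1)}$. By (\ref{curveop}), $2-Z(\gamma)=(1+W_n)^*(1+W_n)$. Since $M_k$ is centered, summing over its slices gives
\[
\sum_v\big(\|(1+X)v\|^2+\|(1+Y)v\|^2\big)\leq\epsilon_r\sum_v\|v\|^2,\qquad\epsilon_r\to0.
\]
The slices whose own ratio exceeds $2\epsilon_r$ carry at most half of $\sum_v\|v\|^2$. So there is a slice $v$ with $TV_r(M_k)\lesssim\|v\|^2$ and
\begin{equation}\label{centered}
\|(1+X)v\|+\|(1+Y)v\|=o(\|v\|).
\end{equation}
We claim that, for every fixed $\mu>0$, this slice is $\mu$-visible for large $r$. Then (\ref{mainineq}) holds for every small $\mu$, and the theorem follows.

The vectors $\sigma_l$ in Definition \ref{Def:visible} satisfy (\ref{centered}) uniformly in $l$. To see this, fix a small $\eta>0$. By Lemma \ref{sizelem} below, all but an exponentially small part of $\|\sigma_l\|^2$ comes from $|j/r-1/2|\leq\eta$. In that range, both $q^j$ and $\sigma_l(j+1)/\sigma_l(j)=\{j+l+1\}/\{j-l\}$ equal $-1+O(\eta)$.

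Normalize $\sigma=\sigma_l$ and $v$ to have norm one, and put $\alpha(n)=\langle W_n\sigma,v\rangle$ for $n=(a,b)\in(\Z/r)^2$. Let $W$ be $X$ or $Y$. By (\ref{Parseval}) and (\ref{centered}), the functions
\[
\langle W_nW\sigma,Wv\rangle-\alpha(n)\qquad\text{and}\qquad\langle W_nW\sigma,v\rangle+\alpha(n)
\]
have $\ell^2$-norm $o(\sqrt r)$. The first estimate says that $(q^a-1)\alpha$ and $(q^b-1)\alpha$ have norm $o(\sqrt r)$. Hence the box $|n|\leq\mu r$ contributes $(1-o(1))r$ to $\sum|\alpha|^2$, and one of its four parity classes contributes at least $r/5$. The second estimate says that translating $|\alpha|$ by $(1,0)$ or $(0,1)$ changes it by $o(\sqrt r)$ in norm. So the points of $2\Z^2$ with $|n|\leq\mu r+1$ contribute at least $r/6$. At one of them $|\alpha|\geq(6r)^{-1/2}$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{directthm}]
Choose slices $w_1,w_2$ as in the proof of Theorem \ref{mainthm}, and apply Theorem \ref{overlapthm} to $\bar w_2$ and $w_1$. Since $\bar w_2$ and $U_gw_1$ are odd,
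\[
2\langle V_n\bar w_2,U_gw_1\rangle=\langle(W_{2n}+W_{-2n})\bar w_2,U_gw_1\rangle.
\]
Write $2n=kn_0$ with $n_0$ primitive and $k\geq0$ even. By (\ref{curveop}), $W_{2n}+W_{-2n}$ is the operator of the slope $\gamma$ of $n_0$ colored by $e_{k+1}-e_{k-1}$. Thus, up to a factor of constant modulus, the right side is a sum or difference of at most two coordinates of $RT_r(M\setminus\gamma)$. Only finitely many $\gamma$ arise from $|n|\leq K$, and the theorem follows from Theorem \ref{TVprops}, Part 1).
\end{proof}

\section{Proof of Supporting Theorems}\label{Sec:Support}

\subsection{Proof of Proposition \ref{degreeprop}}

A single recursion for $J_L$ could vanish identically when the other colors are specialized. To get a bound for every slice, we count dimensions instead, as in Bernstein's theory of holonomic modules.

\begin{proof}[Proof of Proposition \ref{degreeprop}]
Present $M$ by a link $L\subset S^3$ with $h$ components, some of which are removed while the others receive integral surgery. Let the first component correspond to $T$. At $A=e^{\pi i/r}$, the function $J_L$ is an element of $E_r^{\otimes h}$.

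Up to a scalar, surgery with coefficient $p$ sums the corresponding variable against $[j]\zeta^{pj^2}$. As $J_L$ is odd, this amounts to applying $\mathcal F\mathsf t^{\,p}$ in that variable and evaluating at $1$. A change of coordinates on a boundary torus applies some $U_g$. Consequently there are fixed $g_1,\dots,g_h\in SL_2(\Z)$ such that, with $f=(U_{g_1}\otimes\cdots\otimes U_{g_h})J_L$, each slice is a multiple of
\[
v(j)=f(j,k_2,\dots,k_h)
\]
for some $k_2,\dots,k_h\in\Z/r$.

Let $\mathcal V_D$ be the span of the vectors $(V_{n_1}\otimes\cdots\otimes V_{n_h})f$ with all $|n_s|\leq D$. For fixed $D$, Theorem \ref{GLthm} provides finitely many linear relations over $\mathbb Q(A)$, and their denominators do not vanish at $e^{\pi i/r}$ when $r$ is large. Together with (\ref{covariance}), this gives $\dim\mathcal V_D\leq CD^h$ for large $r$, with $C$ independent of $D$. Fix $D>C$.

Suppose that $v$ does not have degree at most $D$, so that the $(2D+1)^2$ vectors $V_nv$ with $|n|\leq D$ are linearly independent. Consider the grid of points
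\[
z_p=(k_2,\dots,k_h)+2p,\qquad p\in\{0,\dots,D\}^{h-1}.
\]
Given $p$ and $n$, first translate $f$ by $2p$ in its last $h-1$ variables $j_2,\dots,j_h$, so that its restriction to $z_p$ is $v$. Next, multiply by a polynomial of degree at most $D$ in each $q^{2j_s}$ which equals $1$ at $z_p$ and $0$ at the other grid points. Such a polynomial exists for $r>D$, by Lagrange interpolation. Finally, apply $V_n$ in the first variable.

The result lies in $\mathcal V_D$. It restricts to $V_nv$ at $z_p$ and to zero at the other grid points. These functions are therefore linearly independent, and
\[
D^{h+1}\leq(2D+1)^2(D+1)^{h-1}\leq CD^h.
\]
This contradicts $D>C$.
\end{proof}

\subsection{Proof of Theorem \ref{overlapthm}}

We begin by choosing coordinates halfway between the two sides of the gluing.

\begin{lem}\label{Fareylem}
For every $D$ there are $c>0$ and $d_0$ with the following property. If $d=d(g)\geq d_0$, then $\R^2$ has an inner product $\xi\cdot e$, with norm $\|\cdot\|_g$, for which some basis of $\Z^2$ is orthonormal and
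\begin{equation}\label{transverse}
\max\big(|\xi\cdot e|,\,|\xi\cdot ge'|\big)\geq H\|\xi\|_g,\qquad H=c\,2^{d/2},
\end{equation}
for all $\xi\in\R^2$ and all nonzero $e,e'\in\Z^2$ with $|e|,|e'|\leq2D$.
\end{lem}

\begin{proof}
Let $s$ be the slope of $(1,0)$. List in order the edges of the Farey tessellation which separate $s$ from $gs$. Consecutive ones are sides of a common triangle. The endpoints of the first are adjacent to $s$, and those of the last are adjacent to $gs$. So the distance from $s$ to the nearer endpoint starts at $1$, ends at $d-1$ or more, and changes by at most $1$ at each step. Choose an edge for which it equals $\lfloor d/2\rfloor$. Both of its endpoints are at distance at least $d/2-1$ from $s$ and from $gs$. They are the slopes of a basis $u_1,u_2$ of $\Z^2$, which we declare orthonormal.

The two sides of this edge consist of the slopes of $au_1+bu_2$ with $ab>0$ and with $ab<0$. A path in the Farey graph from one side to the other must pass through an endpoint of the edge. The slopes of the vectors $e$ lie within some distance $d_1=d_1(D)$ of $s$, and those of the $ge'$ lie within $d_1$ of $gs$. If $d/2-1>d_1$, the two families are therefore on opposite sides.

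Two slopes at distance $t\geq1$ intersect at least $2^{t-1}$ times. Indeed, if they intersect $\Delta\geq2$ times, then division with least remainder gives a neighbor of the first which meets the second at most $\Delta/2$ times. Hence both coordinates of each $e$ and each $ge'$ have modulus at least $H=2^{d/2-2-d_1}$. For any $\xi=\xi_1u_1+\xi_2u_2$, one of the two products in (\ref{transverse}) is a sum of two terms of the same sign. Its modulus is at least $H(|\xi_1|+|\xi_2|)$.
\end{proof}

The next argument looks for exponential weights under which one term of a relation outweighs all the others. This is the lopsidedness test from the theory of amoebas \cite{Purbhoo}. It involves only absolute values, so it applies to noncommuting operators.

\begin{proof}[Proof of Theorem \ref{overlapthm}]
Assume $\|v\|=\|w\|=1$, and put $\alpha(n)=|\langle V_nv,U_gw\rangle|$. This is an $r$-periodic function on $\Z^2$, and its maximum is at least $r^{-1/2}$ by (\ref{Parseval}).

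Let $Q=\{p\in\Z^2:|p|\leq D\}$ and $N=|Q|$. Apply $V_{n-p}$ to a relation $\sum_{p'\in Q}a_{p'}V_{p'}v=0$, and pair the result with $U_gw$. For all $n\in\Z^2$ and $p\in Q$, we get
\begin{equation}\label{relation}
|a_p|\,\alpha(n)\leq\sum_{p'\neq p}|a_{p'}|\,\alpha(n+p'-p).
\end{equation}
By (\ref{covariance}), the relation for $w$ can be written as $\sum_{p'\in gQ}b_{p'}V_{-p'}U_gw=0$. Pairing it with $V_{n-p}v$ shows that (\ref{relation}) also holds for the coefficients $(b_p)_{p\in gQ}$.

Call $\xi\in\R^2$ \emph{balanced for $a$} if there are $p\neq p'$ with $a_p,a_{p'}\neq0$ and
\[
\big|\,\xi\cdot(p-p')+\log|a_p/a_{p'}|\,\big|\leq\log(3N).
\]
If $\xi$ is not balanced for $a$, then one of the numbers $|a_p|e^{\xi\cdot p}$ is more than $3N$ times each of the others. Define balance for $b$ in the same way.

By (\ref{transverse}), the vectors balanced for both $a$ and $b$ lie in at most $N^4$ sets, each of diameter at most $2\log(3N)/H$. Their norms thus lie in a union of intervals of total length at most $2N^4\log(3N)/H$. So there is a number $\kappa$ with
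\[
0<\kappa\leq\kappa_0:=3N^4\log(3N)/H
\]
such that no $\xi$ with $\|\xi\|_g=\kappa$ is balanced for both.

Let $n_*\in\Z^2$ maximize $\alpha(n)e^{-\kappa\|n\|_g}$. Let $R$ be the largest norm of a difference of two points of $Q$, or of two points of $gQ$. We claim that $\|n_*\|_g\leq\kappa_0R^2$. Suppose not, and set $\xi=\kappa n_*/\|n_*\|_g$. For $\|u\|_g\leq R$ we have
\[
\kappa\|n_*+u\|_g\leq\kappa\|n_*\|_g+\xi\cdot u+\frac{\kappa\|u\|_g^2}{2\|n_*\|_g}\leq\kappa\|n_*\|_g+\xi\cdot u+1.
\]
Hence $\alpha(n_*+u)\leq\alpha(n_*)e^{\xi\cdot u+1}$ for such $u\in\Z^2$. The vector $\xi$ fails to be balanced for one of the two relations, say for $a$, with dominant index $p$. Then (\ref{relation}) gives
\[
|a_p|\,\alpha(n_*)\leq\alpha(n_*)\sum_{p'\neq p}|a_{p'}|e^{\xi\cdot(p'-p)+1}\leq\frac e3\,|a_p|\,\alpha(n_*).
\]
This is impossible, since $|a_p|\alpha(n_*)>0$. The claim follows, and so $|n_*|\leq K$ for a constant $K$ depending only on $D$ and $g$.

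Finally, a basis of $\Z^2$ is orthonormal and $\alpha$ is $r$-periodic, so $\alpha$ attains its maximum at some $n$ with $\|n\|_g\leq r$. Therefore
\[
\alpha(n_*)\geq\alpha(n)e^{-\kappa\|n\|_g}\geq r^{-1/2}e^{-\kappa_0r}.
\]
Since $\kappa_0\leq C2^{-d/2}$ with $C$ depending only on $D$, the theorem is proved.
\end{proof}

\subsection{Lemmas for Theorem \ref{inversionthm}}

Put $x_j=2\pi j/r-\pi$ for $0\leq j<r$, and put $h(\beta,x)=\Lambda(\beta+x)+\Lambda(\beta-x)$. For $0\leq l<m$, the value $\sigma_l(j)$ is nonzero exactly when $|x_j|<\beta_l$.

We have $\{r-n\}=-\{n\}$ and $|\{r-1\}!|=r$. So for $1\leq u\leq u'\leq r-1$,
\begin{equation}\label{block}
\{u\}\{u+1\}\cdots\{u'\}=\frac{(-1)^{u'}\{r-1\}!}{\{u-1\}!\,\{r-1-u'\}!}.
\end{equation}
For $n<r/2$, the number $\{n\}!$ is a positive multiple of $i^n$. As long as $u-1$ and $r-1-u'$ are less than $r/2$, the argument of (\ref{block}) is thus unchanged when $(u,u')$ is replaced by $(u-1,u'+1)$. In particular, for $\beta_l<\pi/2$ and $|x_j|<\beta_l$,
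\begin{equation}\label{sigmapos}
\sigma_l(j)=\frac{\omega_r\,r\,(-1)^j}{|\{j-l-1\}!|\;|\{r-j-l-1\}!|},
\end{equation}
where $\omega_r$ has modulus one and depends only on $r$.

\begin{lem}\label{sizelem}
For $0\leq l<m$ and $|x_j|<\beta_l$, we have, up to errors $O(\log r)$,
\[
\log|\sigma_l(j)|=\frac r{2\pi}h(\beta_l,x_j),\qquad\log|c_l|=\frac r{2\pi}\big(2\Lambda(\beta_l)-2\Lambda(2\beta_l)\big).
\]
For $0<\beta<\pi/2$, the function $h(\beta,x)$ is strictly decreasing in $|x|\in[0,\pi/2]$, with maximum $2\Lambda(\beta)$. Moreover,
\[
|c_l|\,\|\sigma_l\|^3\lesssim e^{rf(\beta_l)/2\pi}
\]
for a continuous function $f$ on $[0,\pi]$ whose maximum is $v_8$, attained only at $\pi/4$.
\end{lem}

\begin{proof}
The first two formulas follow from (\ref{factorial}) and (\ref{block}). The function $h$ is even and $\pi$-periodic in $x$, and $\partial_xh=-\log|\sin(\beta+x)/\sin(\beta-x)|$. Since
\[
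\sin^2(\beta+x)-\sin^2(\beta-x)=\sin2\beta\,\sin2x,
\]
$h$ decreases on $[0,\pi/2]$ when $0<\beta<\pi/2$ and increases there when $\pi/2<\beta<\pi$.

On $[0,\pi/2]$ we may therefore take $f(\beta)=8\Lambda(\beta)-2\Lambda(2\beta)$. Its derivative is $4\log\cot\beta$, and $f(\pi/4)=v_8$. On $[\pi/2,\pi]$ we may take
\[
f(\beta)=6\Lambda(\beta+\tfrac\pi2)+2\Lambda(\beta)-2\Lambda(2\beta)=2\Lambda(\beta+\tfrac\pi2)-2\Lambda(\beta),
\]
which is at most $4\Lambda(\pi/6)<v_8$.
\end{proof}

The next lemma trades a translation of $\sigma_l$ for a change in $l$.

\begin{lem}\label{tradelem}
If $v\in E_r$ is odd and $|n|\leq k\leq l/2$, then
\[
|\langle V_n\sigma_l,v\rangle|\leq C^k\max_{l-2k\leq l'\leq l+k}|\langle\sigma_{l'},v\rangle|,
\]
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Let $n=(a,b)$. The product $\sigma_l(j+2b)$ equals $\sigma_{l-2k}(j)$ times $4k$ further factors of the form $\{j+s\}$. So $(V_n\sigma_l)(j)=\sigma_{l-2k}(j)\,p(q^{2j})$, where $p$ is a Laurent polynomial with exponents in $[-3k,3k]$ and with coefficients of total modulus at most $2^{4k}$.

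The function $\sigma_{l-2k}\bar v$ is even. In the inner product, we may thus replace each $q^{2sj}$ by $\frac12(q^{2sj}+q^{-2sj})$. This is a polynomial of degree $|s|$ in $y=q^{2j}+q^{-2j}$, with coefficients of total modulus at most $2^{|s|}$. Finally,
\[
y\,\sigma_{t}=\sigma_{t+1}+(q^{2t+2}+q^{-2t-2})\,\sigma_t,
\]
so each multiplication by $y$ increases the total modulus by a factor of at most $3$. The lemma follows with $C=2^46^3$.
\end{proof}

We next use the color on the unglued cusp of $B$ to produce Fourier modes in $l$. For $t\geq t'$, let
\[
\Pi_{t,t'}(l)=\{m+t-l\}\{m+t-l+1\}\cdots\{m+t'+l\},
\]
so that $\Pi_{t,t}(l)=\sigma_l(m+t)$.

\begin{lem}\label{modelem}
Let $k$ be even with $0<k\leq r/16$, and let $n$ be an integer with $|2n|\leq k$. There are numbers $b_k,\dots,b_{2k}$ with $\sum|b_t|\leq(r/k)^k$ such that, for all $l\geq k$,
\[
q^{2nl}\,\Pi_{2k,k}(l)=\sum_{t=k}^{2k}b_t\,\sigma_l(m+t).
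\]
\end{lem}

\begin{proof}
Let $k\leq t'\leq t<2k$, and put $u=m+t-l$ and $s=r+t+t'$. Then $\Pi_{t,t'}=\{u\}\Pi_{t+1,t'}$ and $\Pi_{t+1,t'+1}=\{s-u\}\Pi_{t+1,t'}$. The identity $\{s-u\}+q^{\pm s}\{u\}=q^{\pm u}\{s\}$ gives
\[
q^{\pm u}\,\Pi_{t+1,t'}=\frac{\Pi_{t+1,t'+1}+q^{\pm s}\,\Pi_{t,t'}}{\{t+t'\}}.
\]
Here $q^{\pm u}$ equals $q^{\mp l}$ times a phase independent of $l$. Also $2k\leq t+t'\leq r/4$, so $|\{t+t'\}|\geq2k/r$.

By induction on $t-t'$, whenever $|\nu|\leq t-t'$ and $\nu\equiv t-t'\pmod 2$, the function $q^{\nu l}\Pi_{t,t'}$ is a combination of $\Pi_{t',t'},\dots,\Pi_{t,t}$ with coefficients of total modulus at most $(r/k)^{t-t'}$. Now take $(t,t',\nu)=(2k,k,2n)$.
\end{proof}

The last lemma shows that these modes control a function of the kind we will meet. Let $I$ be an interval whose endpoints are within $2\pi/r$ of $\pi/4\pm\pi/32$ and lie midway between consecutive points $\beta_l$. Let $\mathcal R$ be the rectangle $\{\re\beta\in I,\ |\im\beta|\leq\pi/32\}$.

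\begin{lem}\label{Fourierlem}
Let $S=S_r$ be holomorphic near $\mathcal R$. Suppose that $|S(x+iy)|\lesssim e^{C_1ry^2}$ on $\mathcal R$, and that $|S(x+iy)|\lesssim e^{r(C_1y^2-c_1)}$ on its vertical sides. There are $c_2,\delta_0>0$, depending only on $C_1$ and $c_1$, such that for each $0<\delta\leq\delta_0$,
\[
\|S\|_{L^2(I)}\lesssim\max_{|n|\leq\delta r}\Big|\sum_{\beta_l\in I}S(\beta_l)e^{2in\beta_l}\Big|+e^{-c_2\delta^2r}.
\]
\end{lem}

\begin{proof}
Let $s_n=\int_IS(\beta)e^{2in\beta}d\beta$. Since $I$ has length less than $\pi$, we have $\pi\|S\|_{L^2(I)}^2=\sum_{n\in\Z}|s_n|^2$.

For $|n|>\delta r$, move the path of integration, keeping its endpoints fixed, to height $y=\delta/C_1$ if $n>0$ and to height $-y$ if $n<0$. The horizontal part contributes $\lesssim e^{C_1ry^2-2|n|y}\leq e^{-|n|y}$. For small $\delta$, the vertical parts contribute $\lesssim e^{-c_1r/2}/|n|$. Hence
\[
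\sum_{|n|>\delta r}|s_n|^2\lesssim e^{-2\delta^2r/C_1}+e^{-c_1r}.
\]

For $|n|\leq\delta r$, put $g(\beta)=S(\beta)e^{2in\beta}$ and $y_0=\min(\pi/32,1/(4C_1))$. Let $\Gamma_\pm$ be the rectangular paths from the left endpoint of $I$ to the right one through height $\pm y_0$. The residue theorem gives
\[
\frac{2\pi}r\sum_{\beta_l\in I}g(\beta_l)-s_n=\int_{\Gamma_+}\frac{g(\beta)\,d\beta}{e^{-ir(\beta-\pi)}-1}+\int_{\Gamma_-}\frac{g(\beta)\,d\beta}{e^{ir(\beta-\pi)}-1}.
\]
By the choice of the endpoints of $I$, the denominators have modulus at least $\frac12e^{r|\im\beta|}$ on these paths. If $\delta\leq1/8$, then $C_1y^2+2\delta|y|-|y|\leq-|y|/2$ for $|y|\leq y_0$. So the right side is $\lesssim e^{-ry_0/2}+e^{-c_1r}$. Combining the two ranges of $n$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{inversionthm}}

\begin{proof}[Proof of Theorem \ref{inversionthm}]
Assume $\|v\|=\|w\|=1$. Put $P_l=\sum_j\sigma_l(j)v(j)$ and $Q_l=\sum_j\sigma_l(j)w(j)$. By Theorem \ref{Habirothm}, the sum to be estimated is
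\[
F(a)=\sum_{l=0}^{m-1}c_l\,\sigma_l(a)\,P_l\,Q_l.
\]
All constants below are absolute, and $\mu$ is small.

\medskip
\noindent\textbf{Step 1: Interpolation in $l$.} For $\beta$ near $\mathcal R$, define
\[
P(\beta)=\omega_r\,r\sum_{|x_j|\leq\pi/8}(-1)^jv(j)\,G_r\Big(\beta+x_j-\frac{2\pi}r\Big)\,G_r\Big(\beta-x_j-\frac{2\pi}r\Big),
\]
and define $Q(\beta)$ from $w$ in the same way. The arguments of $G_r$ stay in a fixed compact subset of the strip. By (\ref{interp}) and (\ref{sigmapos}), $P(\beta_l)$ is the part of the sum $P_l$ with $|x_j|\leq\pi/8$. Lemma \ref{sizelem} then gives, for $\beta_l\in I$,
\begin{equation}\label{trunc}
|P_l-P(\beta_l)|\lesssim e^{r(\Lambda(\beta_l)/\pi-c)}.
\end{equation}
Since $\Lambda$ is real on the real axis, $\re\Lambda(x+iy)=\Lambda(x)+O(y^2)$. Together with $h(x,x_j)\leq2\Lambda(x)$, this yields
\begin{equation}\label{Pupper}
|P(x+iy)|\lesssim e^{r(\Lambda(x)/\pi+Cy^2)}\qquad\text{on }\mathcal R.
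\end{equation}
The same estimates hold for $Q$. By the last part of Lemma \ref{sizelem}, the terms of $F(a)$ with $\beta_l\notin I$ are exponentially smaller than $e^{rv_8/2\pi}$. So there is a $c_0>0$ such that, uniformly in $a$,
\begin{equation}\label{Fwindow}
\Big|F(a)-\sum_{\beta_l\in I}c_l\,\sigma_l(a)P(\beta_l)Q(\beta_l)\Big|\leq e^{r(v_8/2\pi-c_0)}.
\end{equation}

\medskip
\noindent\textbf{Step 2: The unglued cusp controls an $L^2$-norm.} Let $\delta>0$ be small; it will be chosen in Step 4. Put $k=2\lceil\delta r\rceil$ and $\kappa=2\pi k/r$. For $\beta_l\in I$, the argument of $c_l\Pi_{2k,k}(l)$ is independent of $l$, by the remark after (\ref{block}). Its modulus is
\[
\frac{|\{l\}!|^2\,|\{r-2l-2\}!|^2}{r\,|\{1\}|\;|\{m+2k-l-1\}!|\;|\{m-k-l\}!|}.
\]
Interpolating these four factorials by (\ref{interp}), we obtain a function $\Omega$, holomorphic near $\mathcal R$, with $\Omega(\beta_l)=c_l\Pi_{2k,k}(l)$ and
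\[
\log|\Omega(\beta)|=\frac r{2\pi}\re\big(2\Lambda(\beta)-2\Lambda(2\beta)+\Lambda(\beta+2\kappa)+\Lambda(\beta-\kappa)\big)+O(\log r).
\]
Set
\[
\psi(\beta)=6\Lambda(\beta)-2\Lambda(2\beta)+\Lambda(\beta+2\kappa)+\Lambda(\beta-\kappa).
\]
For $\kappa=0$, this is the function $f$ of Lemma \ref{sizelem}, whose second derivative is $-8/\sin2\beta$. For small $\delta$, we therefore have $-C\leq\psi''\leq-4$ on $I$. The maximum $\psi_*$ of $\psi$ on $I$ is attained at a point $\beta_*=\pi/4+O(\delta)$, and $\psi_*\geq v_8-C\delta$.

Define
\[
S(\beta)=e^{-r\psi_*/2\pi}\,\Omega(\beta)P(\beta)Q(\beta).
\]
By (\ref{Pupper}), $|S(x+iy)|\lesssim\exp\big(r(Cy^2-(x-\beta_*)^2/\pi)\big)$ on $\mathcal R$. Thus $S$ satisfies the hypotheses of Lemma \ref{Fourierlem}, with constants independent of $\delta$. Note that $e^{2in\beta_l}=q^{-2nl}$. So Lemma \ref{modelem} expresses each of the sums in Lemma \ref{Fourierlem} in terms of the sums in (\ref{Fwindow}) with $a=m+k,\dots,m+2k$. We conclude that
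\begin{equation}\label{L2upper}
\|S\|_{L^2(I)}\lesssim\Big(\frac rk\Big)^ke^{-r\psi_*/2\pi}\Big(\max_a|F(a)|+e^{r(v_8/2\pi-c_0)}\Big)+e^{-c_2\delta^2r}.
\end{equation}

\medskip
\noindent\textbf{Step 3: $P$ and $Q$ are large at the same points.} Let $p(\beta)=P(\beta)e^{-r\Lambda(\beta)/\pi}$. By (\ref{Pupper}), $|p(\beta)|\lesssim e^{Cr(\im\beta)^2}$ on $\mathcal R$.

Apply Definition \ref{Def:visible} to an $l$ for which $\beta_l$ is closest to $\beta_*$, and then apply Lemma \ref{tradelem}. As $\sigma_{l'}$ is purely imaginary, $|P_{l'}|=|\langle\sigma_{l'},v\rangle|$. We obtain an $l'$ with $|\beta_{l'}-\beta_*|\leq C\mu$ and $|P_{l'}|\geq e^{-C\mu r}\|\sigma_l\|$. By Lemma \ref{sizelem}, $\log\|\sigma_l\|=r\Lambda(\beta_l)/\pi+O(\log r)$, and $\Lambda$ is Lipschitz on $I$. For small $\mu$, the error in (\ref{trunc}) is negligible in comparison, and we get
\[
|p(\beta_{l'})|\geq e^{-C\mu r}.
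\]

Now apply Theorem \ref{Cartan} to $z\mapsto p(\beta_{l'}+z)/p(\beta_{l'})$ with $R=2\sqrt\mu$. On the disc $|z|\leq2eR$, this function is bounded by $e^{C\mu r}$. It follows that $|p|\geq e^{-C\mu r}$ on the real interval $|\beta-\beta_*|\leq\sqrt\mu$, outside a set of measure at most $\sqrt\mu/2$.

The same holds for $Q(\beta)e^{-r\Lambda(\beta)/\pi}$. The interval has length $2\sqrt\mu$, so both bounds hold on a set of measure at least $\sqrt\mu$. On this set $\psi\geq\psi_*-C\mu$. Hence, for large $r$,
\begin{equation}\label{L2lower}
\|S\|_{L^2(I)}\geq e^{-C_3\mu r},
\end{equation}
where $C_3$ is independent of $\delta$ and $\mu$.

\medskip
\noindent\textbf{Step 4: Conclusion.} Choose $\delta$ so that $c_2\delta^2=2C_3\mu$. Then the last term of (\ref{L2upper}) is negligible compared with (\ref{L2lower}). We also have $(r/k)^k\leq e^{Cr\delta\log(1/\delta)}$ and $\psi_*\geq v_8-C\delta$. Since $\delta$ is a constant multiple of $\sqrt\mu$, for large $r$ we obtain
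\[
\max_a|F(a)|+e^{r(v_8/2\pi-c_0)}\geq\exp\Big(r\Big(\frac{v_8}{2\pi}-C\sqrt\mu\log\frac1\mu\Big)\Big).
\]
If $\mu_0$ is small enough, then $C\sqrt\mu\log(1/\mu)<c_0/2$, and the second term on the left is at most half of the right side. Increasing $C$ completes the proof.
\end{proof}

\section{Further Directions}\label{Sec:FD}

Theorem \ref{overlapthm} applies to any two pieces, but it allows a bounded translation $V_n$. In Theorem \ref{directthm} this translation is supplied by the drilled curve, and in Theorem \ref{mainthm} it is supplied by the unglued cusp of $B$. Our argument does not show that the untranslated pairing is large. This leaves the following question open.

\begin{ques}
Suppose that $lTV(M_k)=LTV(M_k)$ for $k=1,2$. Does $LTV(M_1\cup_\varphi M_2)$ converge to $LTV(M_1)+LTV(M_2)$ as the distance of $\varphi$ tends to infinity?
\end{ques}

When $M_2$ is a solid torus, this asks for a quantum version of the convergence of volumes under hyperbolic Dehn filling.

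The proof of Theorem \ref{inversionthm} uses two features of $B$: its dominant terms do not cancel, and the color on the unglued cusp interacts with the other colors. The first feature is shared by the fundamental shadow links \cite{BDKY}.

\begin{ques}
Does the analogue of Theorem \ref{mainthm} hold when $B$ is replaced by the exterior of any fundamental shadow link, with at least one cusp left unglued?
\end{ques}

\end{document}
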